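\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\med}{med}

\title{Detecting orbits of cosets in free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the iterates of a free group endomorphism take a coset of a
finitely generated subgroup to a set that meets a given rational subset at
an eventually periodic set of times, and we compute this set. In
particular, the generalized Brinkmann problem is decidable in free groups.
\end{abstract}

\section*{Introduction}

Our goal is to prove the following theorem.

\begin{thm}\label{main}
Let $\phi$ be an endomorphism of a finitely generated free group $F$, and
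let $R,S\subseteq F$ be rational subsets.
\begin{itemize}
\item If one of $R,S$ is a coset of a finitely generated subgroup, then the
set of exponents $N\geq0$ with $R\phi^N\cap S\neq\emptyset$ is eventually
periodic.
\item If one of $R,S$ is a single element or a finitely generated subgroup,
then the set of exponents $N\geq 0$ such that some element of $R\phi^N$ is
conjugate to an element of $S$ is eventually periodic.
\end{itemize}
In both cases, an algorithm computes the set: it finds a bound $N_0$, a
period $p$ valid from $N_0$ on, and the members below $N_0+p$. The input
consists of the images of a basis under $\phi$, generators and
representatives for subgroups and cosets, and automata for rational subsets.
\end{thm}

Brinkmann \cite{Bri} solved both problems when $\phi$ is an automorphism and
$R,S$ are single elements, a result that enters the solution of the conjugacy
problem in free-by-cyclic groups \cite{BMMV}. Logan \cite{Log} extended it to
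injective endomorphisms, and Carvalho and Delgado \cite{CD} to all
endomorphisms. The question whether the orbit of an element meets a given
\emph{subset} is Carvalho's generalized Brinkmann problem \cite{Car1,Car2}.
He treats finite sets and unions of cosets of finite index subgroups, and he
points out that little else is known, even in free groups. As far as we know,
the problem was open for an automorphism and a subgroup of infinite index.
Theorem~\ref{main} solves it, along with its conjugacy version, for all
endomorphisms and all rational subsets. It also allows both $R$ and $S$ to be
infinite. For instance, it decides whether some iterate of one subgroup
intersects another nontrivially. By comparison, the corresponding question
for an element and a subgroup of $\mathbb Z^d$ contains Skolem's problem on
zeros of linear recurrences.

Our tools are the completely split train track maps of Feighn and Handel
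\cite{FH1,FH2} and, for the passage to endomorphisms, Mutanguha's relative
immersions \cite{Mut}. Complete splittings make an automorphism behave like a
substitution, a point of view used in \cite{CHHL} to study growth. For a
single element, this lets us apply a classical finite monoid argument from
the theory of iterated morphisms \cite{RS}. Most of our work concerns
subgroups. We show that, along an arithmetic progression, the Stallings
graphs of the iterates of a subgroup consist of a constant graph and finitely
many growing arcs whose labels we control (Proposition~\ref{model}). The idea
of following branch points of Stallings graphs by means of bounded
cancellation appears in \cite{Mut}.

The case of an element is used in both directions of time. Applied to $\phi$,
it controls the labels of the arcs. Applied to $\phi^{-1}$, it tells us which
of their endpoints are identified. We do not know whether the theorem holds
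for two arbitrary rational subsets, or whether its second part holds for
cosets, and we obtain no bound on the running time.

Sections~\ref{prelim} and \ref{ctsec} collect the facts that we need about
rational sets and train tracks. Section~\ref{eltsec} deals with orbits of
elements. In Section~\ref{threadsec}, we introduce threads, which record the
motion of points under iteration. Section~\ref{branchsec} locates the branch
points of the Stallings graphs, and Section~\ref{subsec} assembles these
graphs and settles the case of automorphisms. In Section~\ref{mainsec}, we
pass to endomorphisms.

\section{Rational sets and bounded cancellation}\label{prelim}

Maps act on the right. Paths in graphs are edge paths, and $\rho f$ denotes
the tightened image of a path or circuit $\rho$ under a map $f$. Enlarging
$F$ by a free factor on which $\phi$ is the identity changes neither of our
problems, so we may assume that $F$ has rank at least two.

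We call a set of nonnegative integers \emph{tame} if it is eventually
periodic and can be computed from the data at hand. A sequence in a finite
set is tame if its level sets are. Tameness can be checked separately on the
residue classes of a computable modulus. If $t_n$ ranges over a finite set,
and $t_{n+1}$ is a known function of $t_n$ and of the $n$-th terms of
finitely many tame sequences, then $(t_n)$ is tame.

An \emph{automaton} over a finite graph $G$ has states labeled by vertices
and transitions labeled, compatibly, by oriented edges of $G$. The
\emph{type} of a path is the set of pairs of states between which it can be
read. Types multiply as binary relations, and they determine acceptance.
A subset of $F=\pi_1G$ is \emph{rational} if it is represented by a regular
set of loops, i.e., by the loops that some automaton accepts.

By Benois' theorem \cite{Ben}, tightening the paths in a regular set yields a
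computable regular set. Thus rational sets correspond to regular sets of
reduced paths, in any marked graph, and they are effectively closed under
Boolean operations, products, and homomorphic images. For rational $S$, let
$S^\circ$ be the set of nontrivial cyclically reduced closed paths whose
conjugacy class meets $S$. This set is regular and computable. Indeed, we
obtain it from the reduced loops of $S$ by removing a prefix $\gamma$
together with a suffix $\bar\gamma$ (which amounts to changing the pair of
initial and final states), keeping the cyclically reduced results, and
closing under rotation. In particular, the conditions in Theorem~\ref{main}
are decidable for each individual $N$.

The next lemma adapts a device used at the end of \cite{Bri} to cosets.

\begin{lem}\label{trick}
Let $A\leq F$ and $u,v\in F$. The subgroup $\langle A,us\rangle$ of
$F*\langle s\rangle$ contains a conjugate of $vs$ if and only if $v\in Au$.
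\end{lem}

\begin{proof}
We have $F*\langle s\rangle=F*\langle us\rangle$ and $vs=(vu^{-1})(us)$. Each
element of $A*\langle us\rangle$ is conjugate within this subgroup to a
cyclically reduced one, so the claim follows from the conjugacy criterion in
free products.
\end{proof}

In a tree, $[x,y]$ is the geodesic from $x$ to $y$, and $\med(x,y,z)$ is the
projection of $z$ to $[x,y]$. We use bounded cancellation in the following
standard form.

\begin{lem}[\cite{Coo}]\label{bcc}
Let $f$ be a lift of a homotopy equivalence of a finite graph to its
universal cover. There is a constant $C$ such that $zf$ lies within $C$ of
$[xf,yf]$ whenever $z\in[x,y]$. Hence $\med(x,y,z)f$ lies within $C$ of
$\med(xf,yf,zf)$. Likewise, if $Y,Y'$ are subtrees and $Yf$ is within
Hausdorff distance $\ell$ of $Y'$, then the image of the projection of $x$ to
$Y$ is near the projection of $xf$ to $Y'$, with an error bounded in terms of
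$f$ and $\ell$.
\end{lem}

\section{Completely split train track maps}\label{ctsec}

We use the language of relative train track maps \cite{BH}, with filtration
elements $G_r$ and zero, exponential, or nonexponential strata $H_r$. The
\emph{height} of a path is the least $r$ such that it lies in $G_r$. A path
$\rho$ is \emph{Nielsen} if $\rho f=\rho$. A decomposition
$\rho=\rho_1\cdot\ldots\cdot\rho_l$ of a path or circuit is a
\emph{splitting} if consecutive paths $\rho_if^n$ never cancel.

The next theorem lists the properties of CTs that we need. The algorithm is
\cite[Theorem~1.1]{FH2}, applied to the explicit rotationless power provided
there. For the properties, see \cite[Definition~4.7 and Lemmas~4.6, 4.13,
4.21, 4.25]{FH1} or the summary in \cite[Section~1.5]{HM}. They are inherited
by powers of $f$, and we pass to a power to obtain the first one.

\begin{thm}[Feighn--Handel]\label{ct}
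Given an automorphism $\phi$ of $F$, we can compute $k\geq1$ and a relative
train track map $f\colon G\to G$ representing the outer class of $\phi^k$,
with the following properties.
\begin{enumerate}
\item The image of each vertex is a fixed vertex.
\item There is a collection of paths, called \emph{terms}, consisting of the
edges of the irreducible strata, the indivisible Nielsen paths, finitely many
paths in zero strata, and \emph{exceptional paths}. An exceptional path has
the form $Ew^i\bar E'$, where $w$ is a closed Nielsen path of lower height
than the edges $E\neq E'$, and $Ef=Ew^d$, $E'f=E'w^{d'}$.
\item Call a path or circuit \emph{completely split} if it splits into terms.
The image of each term is completely split. If $\rho$ is any path or circuit,
then $\rho f^n$ is completely split for all large $n$.
\item If $H_r$ is exponential, then some power of its transition matrix is
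positive. For an edge $E$ of $H_r$, the path $Ef^n$ is $r$-legal, it begins
and ends with edges of $H_r$, and all its edges in $H_r$ are terms.
\item A nonexponential stratum $H_r$ is a single edge $E$. Either $Ef=E$, or
$Ef=E\cdot u$ for a nontrivial, closed, completely split path $u$ in
$G_{r-1}$. In the second case, either $u$ is Nielsen, and $E$ is called
\emph{linear}, or $|uf^n|\to\infty$.
\end{enumerate}
\end{thm}

The last alternative holds because a closed path at a fixed vertex whose
iterates repeat is periodic, and periodic Nielsen paths of a CT have period
one.

\section{Detecting orbits of elements}\label{eltsec}

\begin{prop}\label{element}
Let $\phi$ be an automorphism, $u\in F$, and $S$ rational. The set of $N$
such that $u\phi^N$ is conjugate to an element of $S$ is tame.
\end{prop}

\begin{proof}
We may assume that $u\neq1$. Choose $k$ and $f$ as in Theorem~\ref{ct}.
Treating $u,u\phi,\ldots,u\phi^{k-1}$ separately and skipping finitely many
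exponents, we only need to consider the iterates of a completely split
circuit. It suffices to show that, for every term $\rho$ and every automaton,
the type of $\rho f^n$ is tame; we then use an automaton for $S^\circ$.

This is clear if $\rho$ is Nielsen or exceptional, because
$(Ew^i\bar E')f^n=Ew^{i+n(d-d')}\bar E'$. Let $t_n$ list the types of
$\rho f^n$ for the finitely many other terms $\rho$. The complete splittings
of the paths $\rho f$ express $t_{n+1}$ in terms of $t_n$ and finitely many
tame sequences. Hence $(t_n)$ is tame.

The splittings used here can be found by trial. For any candidate
decompositions into terms, the same recursion computes the types of the paths
obtained by repeated substitution, and an automaton for the set of reduced
paths tells us whether cancellation ever occurs.
\end{proof}

A \emph{twisted orbit} of an automorphism $\phi$ is a sequence in $F$ that
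satisfies $w_{n+1}=a(w_n\phi)b$ for constants $a,b\in F$.

\begin{cor}\label{twisted}
If $(w_n)$ is a twisted orbit and $S$ is rational, then $\{n:w_n\in S\}$ is
tame. Moreover, for some $q\geq1$, the sequence $(w_{qn})$ is constant or
converges to a point of $\partial F$.
\end{cor}

\begin{proof}
Extend $\phi$ to an automorphism $\psi$ of $F*\langle s,t\rangle$ by
$s\psi=sa$ and $t\psi=bt$. Then $(sw_0t)\psi^n=sw_nt$, and this element is
conjugate into $sSt$ if and only if $w_n\in S$. For the second claim, apply
to $\psi$ the theorem of Levitt and Lustig \cite{LL} that every automorphism
of a free group has a power under which all orbits converge in the
compactification of the group.
\end{proof}

\section{Following points under iteration}\label{threadsec}

In Sections~\ref{threadsec}--\ref{subsec}, we fix a map $f\colon G\to G$ as
in Theorem~\ref{ct}. We lift it to a map $f$ of the universal cover $X$ that
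fixes a vertex $o$. The group $F$ acts on the left, and
$(gx)f=(g\Phi)(xf)$ defines an automorphism $\Phi$. We also fix a nontrivial
finitely generated subgroup $A$, and we let $A_n=A\Phi^n$ and
$\Sigma_n=A_n\backslash X$.

A statement about $n$ holds \emph{almost always} if it holds for all large
multiples of some positive integer. This notion respects finite conjunctions.
If a statement defines a tame set of multiples of $p$, then either it or its
negation holds almost always, and we can decide which.

\begin{defn}
A \emph{thread} of period $p$ is a sequence of vertices $x_n=g_nx_*$, indexed
by the large multiples $n$ of $p$, where $x_*$ is a vertex of $X$ and
\[
g_{n+p}=(g_n\Phi^p)c
\]
for a constant $c\in F$. We identify threads that agree almost always.
\end{defn}

A thread is given by finite data, and its period can be replaced by any
multiple. For every vertex $x$ and every $m$, the \emph{orbit} $xf^{n-m}$ is
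a thread, since $xf$ projects to a fixed vertex. The group $F$ acts on
threads by $(hx)_n=(h\Phi^n)x_n$. If we start at $x_n$ and follow the lift of
a fixed path $\gamma$ in $G$, we obtain a thread $x\gamma$. Two threads bound
a \emph{segment} $\sigma=[x,y]$. We write $\sigma_n=[x_n,y_n]$ and call the
projection of $\sigma_n$ to $G$ its \emph{label}.

\begin{lem}\label{basic}
Let $x,y$ be threads of period $p$.
\begin{enumerate}
\item For any automaton, the type of the label of $[x_n,y_n]$ is tame.
\item After we replace $p$ by a multiple, the labels are constant or converge
to an infinite ray.
\item The set of $n$ such that $x_n,y_n$ have the same image in $\Sigma_n$ is
tame.
\end{enumerate}
\end{lem}

\begin{proof}
Write $x_n=g_nx_*$ and $y_n=g'_ny_*$, with constants $c,c'$. The label is the
projection of $[x_*,g_n^{-1}g_n'y_*]$, and $g_n^{-1}g_n'$ is a twisted orbit
of $\Phi^p$. Thus Corollary~\ref{twisted} gives the first two claims.

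For the third, we may assume that $x_*=y_*$. Extend the recursions to $n=0$.
Then $g_n\Phi^{-n}=g_0d_n$, where $d_0=1$ and $d_{n+p}=(cd_n)\Phi^{-p}$, and
similarly $g_n'\Phi^{-n}=g_0'd_n'$. The condition $g_n'g_n^{-1}\in A_n$ says
that the twisted orbit $d_n'd_n^{-1}$ of $\Phi^{-p}$ lies in the rational set
$g_0'^{-1}Ag_0$.
\end{proof}

We call $[x,y]$ \emph{short} if its labels are almost always constant.
Otherwise it is \emph{long} and has a \emph{limit ray} at each end. Threads
are \emph{equivalent} if they almost always have the same image in
$\Sigma_n$.

\begin{lem}\label{criterion}
Let $z_n$, $n\in p\mathbb N$, be vertices such that the distance from
$z_nf^p$ to $z_{n+p}$ is bounded and the image of $z_n$ in each finite cover
of $G$ is eventually periodic. Then $(z_n)$ restricts to a thread.
\end{lem}

\begin{proof}
Replacing $p$ by a multiple, we may write $z_n=g_nx_*$. The elements
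$c_n=(g_n\Phi^p)^{-1}g_{n+p}$ range over a finite set. Choose a
characteristic subgroup of finite index modulo which they remain distinct.
In the quotient, $g_n$ is eventually periodic, and hence so is $c_n$. It
follows that $c_n$ is eventually periodic in $F$, and we pass to a multiple
of its period.
\end{proof}

\begin{lem}\label{median}
If $x,y,z$ are threads, then so is $m_n=\med(x_n,y_n,z_n)$.
\end{lem}

\begin{proof}
Lemma~\ref{bcc} gives the first hypothesis of Lemma~\ref{criterion}. Fix a
finite cover of $G$. The images of $x_n,y_n,z_n$ in it are eventually
periodic. Let $V(a,b)$ be the vector that counts how often the image of
$[a,b]$ crosses each unoriented edge of the cover. Then
\[
2V(x_n,m_n)=V(x_n,y_n)+V(x_n,z_n)-V(y_n,z_n).
\]
By Lemma~\ref{basic}, the right side is eventually periodic modulo $4$.
Hence $V(x_n,m_n)$ is eventually periodic modulo $2$. The boundary of this
mod $2$ chain, together with the image of $x_n$, determines the image of
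$m_n$.
\end{proof}

Thus finitely many threads almost always span a tree of constant shape whose
branch points are threads, and we may use the language of trees for threads.
For example, the threads on a segment are linearly ordered. Two segments
\emph{overlap} if they share an edge.

Let $\Sigma_\infty$ be the graph whose vertices are the equivalence classes
of threads, with an edge labeled $E$ from the class of $x$ to that of $xE$.
It is a disconnected cover of $G$. By Lemma~\ref{basic}, each finite subgraph
of $\Sigma_\infty$ almost always embeds in $\Sigma_n$, and a ball about $x$
maps onto the ball of the same radius about $x_n$. The rank of a connected
subgraph of $\Sigma_n$ is at most that of $A$. Hence each component of
$\Sigma_\infty$ has finite rank, so that it is a finite graph with trees
attached. A reduced ray in $\Sigma_\infty$ therefore either stays in a finite
subgraph or \emph{escapes} to infinity in one of these trees. We always lift
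the limit ray of $[x,y]$ at $x$ so that it starts at the class of $x$.

A segment $\sigma$ is \emph{confined} if there is a bound that almost always
holds for the diameter of the image of $\sigma_n$ in $\Sigma_n$.
Equivalently, this image almost always lies in a fixed finite subgraph of
$\Sigma_\infty$. Short segments are confined, and so are subsegments,
concatenations, and $A$-translates of confined segments.

\begin{lem}\label{trim}
A segment that is not confined is the concatenation of a confined segment, a
long segment both of whose limit rays escape, and a confined segment.
\end{lem}

\begin{proof}
Let the segment be $[x,y]$, with $x_n=g_nx_*$, and let
$A^{(n)}=g_n^{-1}A_ng_n$. The component of $x$ in $\Sigma_\infty$ is
$B\backslash X$, where $B$ consists of the elements that almost always lie in
$A^{(n)}$. As $B$ is finitely generated, we can choose a common period $p$ of
$x,y$ such that $B\leq A^{(n)}$ for all large $n\in p\mathbb N$. Let $c$ be
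the corresponding constant of $x$, and let $w\Psi=c^{-1}(w\Phi^p)c$. Since
$A^{(n+p)}=A^{(n)}\Psi$, we have $B\Psi^{\pm1}\leq B$, i.e., $B\Psi=B$.

Let $K$ be a finite connected subgraph of $B\backslash X$ that contains $x$
and carries the fundamental group. Its preimage $\tilde K$ is a subtree of
$X$. Let $z_n$ be the projection of $y_n$ to $g_n\tilde K$. Because
$B\Psi=B$, the Hausdorff distance between $(g_n\tilde K)f^p$ and
$g_{n+p}\tilde K$ is bounded. By Lemma~\ref{bcc}, so is the distance from
$z_nf^p$ to $z_{n+p}$. The label of $[x_n,z_n]$ is the longest prefix of the
label of $[x_n,y_n]$ that can be read in $K$, and an automaton can follow
this prefix in any finite cover of $G$. Lemmas~\ref{basic} and
\ref{criterion} now show that $z$ is a thread.

The segment $[x,z]$ is confined, so $[z,y]$ is not. Its limit ray at $z$
leaves $K$ and hence escapes. We repeat the argument at the other end of
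$[z,y]$. The remaining segment is still long, so its limit ray at $z$ is
unchanged.
\end{proof}

\begin{lem}\label{ends}
Suppose that $[x,y]$ and $[x',y']$ are long, that $x,x'$ are equivalent, and
that the limit rays at $x$ and $x'$ are equal and escape. Then $x'=hx$ for
some $h\in A$.
\end{lem}

\begin{proof}
Write $x_n=g_nx_*$ and $x_n'=g_n'x_*$. Choose a common period $p$ along which
both sequences of labels converge and $h_n=g_n'g_n^{-1}$ lies in $A_n$. Let
$c,c'$ be the constants, and let $\xi\in\partial F$ be the endpoint of the
lift of the limit ray at $x_*$. The recursions for the labels give
$c\xi=\xi\Phi^p=c'\xi$, so $d=c^{-1}c'$ fixes $\xi$. Moreover,
\[
h_{n+p}=(h_n\Phi^p)\,g_{n+p}\,d\,g_{n+p}^{-1},
\]
so $d$ lies in the group $B$ of the previous proof. If $d\neq1$, then the ray
eventually follows the axis of $d$ and does not escape in $B\backslash X$.
Hence $d=1$, and $h_n=h\Phi^n$ for some $h\in A$.
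\end{proof}

\section{Locating branch points}\label{branchsec}

Let $\Omega$ be the set of orbits $ho$, $h\in A$, and let $T_n\subseteq X$ be
the convex hull of $A_no$. Then $\Gamma_n=A_n\backslash T_n$ is the Stallings
graph of $A_n$ \cite{Sta}. Its base point and its vertices of valence at
least three are \emph{natural vertices}, and they divide it into
\emph{natural edges}. The numbers of both are bounded by a constant $M$ that
depends only on the rank of $A$.

Fix nontrivial generators $h_1,h_2,\ldots$ of $A$, finite in number, and call
the segments $[o,h_io]$ \emph{generating segments}. Suppose that
$\sigma=[x,y]$ lies between two elements of $\Omega$. A \emph{branch point}
of $\sigma$ is a thread $\med(x,y,\omega)$, $\omega\in\Omega$, other than $x$
and $y$. It almost always maps to a natural vertex of $\Gamma_n$, so that
branch points fall into at most $M$ equivalence classes. We say that $\sigma$
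is \emph{clear} if it has no branch points, and \emph{good} if it is a finite
concatenation of clear segments and confined segments. Subsegments of good
segments are good, as are segments with finitely many branch points.

This section is devoted to the following result.

\begin{prop}\label{good}
The generating segments are good.
\end{prop}

A \emph{cut} is a partition of $\Omega$ into two nonempty sets such that,
almost always, some edge of $X$ separates all points $\omega_n$ of the first
set from all those of the second.

\begin{lem}\label{cuts}
Only finitely many cuts separate two given elements $\omega,\omega'$ of
$\Omega$.
\end{lem}

\begin{proof}
Edges in the same lift of a natural edge induce the same partition, so there
are at most $M$ orbits of cuts under $A$. Choose a time $n$ at which a
representative of each orbit is induced by an edge. Then every cut is induced
by an edge at time $n$, and those that separate $\omega$ from $\omega'$ come
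from edges of $[\omega_n,\omega_n']$.
\end{proof}

From some time on, the labels of the generating segments are completely
split, and each splitting is obtained from the previous one by splitting the
images of its terms. The orbits of the endpoints of a term that occurs at
time $m$ bound a subsegment, which we call a \emph{tile born at time $m$}.
Generating segments are concatenations of tiles. We show that all tiles are
good, by induction on the height of their terms.

The tile of a Nielsen path or fixed edge is short. The tile of a path in a
zero stratum is a concatenation of tiles of smaller height.

The tile $[x,y]$ of a linear edge or exceptional path has, up to orientation,
labels $Ew^{i(n)}$ or $Ew^{i(n)}\bar E'$, where $w$ is Nielsen and $Ef=Ew^d$.
Suppose that it has infinitely many branch points. At some time $n$, two of
them occupy the same position in different copies of $w$ and have the same
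image in $\Gamma_n$. Then some path $Ew^j\bar E$ with $j\geq1$ lifts to a
loop at $x_n$ in $\Sigma_n$. This path is Nielsen, so it lifts to a loop at
all later times, and the tile is confined.

Two cases remain. In both, we use the following notion. An edge of $\Gamma_n$
over a stratum $H_r$ is \emph{$L$-exposed} if it is among the first $L$ or
the last $L$ edges over $H_r$ in its natural edge. There are at most $2LM$
such edges.

\subsection{Exponential edges}

Let $H_r$ be exponential with growth rate $\lambda$. We give its edges
Perron--Frobenius weights of at least one, and all other edges weight zero.
The resulting weight satisfies $\|\rho f\|=\lambda\|\rho\|$ for $r$-legal
paths $\rho$ in $G_r$ \cite[Section~5]{BH}.

Let $\sigma=[x,y]$ be the tile of an edge $E$ of $H_r$, born at time $m$. For
$\omega\in\Omega$, let $t_n(\omega)$ be the weight of the path from $x_n$ to
$\med(x_n,y_n,\omega_n)$. Since $x,y,\omega$ are orbits, Lemma~\ref{bcc}
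bounds $|t_{n+1}(\omega)-\lambda t_n(\omega)|$ in terms of $f$ alone. Hence
$t(\omega)=\lim\lambda^{m-n}t_n(\omega)$ exists, and
\begin{equation}\label{shadow}
|t_n(\omega)-\lambda^{n-m}t(\omega)|\leq D\qquad(n\geq m),
\end{equation}
where $D$ depends only on $f$. Let $P$ be the closure of $t(\Omega)$ in
$[0,\|E\|]$. It contains both endpoints, and we call its complementary
intervals the \emph{gaps} of $\sigma$. Each subtile of $\sigma$ that belongs
to an edge of $H_r$ occupies a subinterval of $[0,\|E\|]$ in this coordinate.

\begin{lem}\label{gaps}
Distinct gaps determine distinct cuts, induced by edges of $\sigma_n$, so
that $P$ is a finite union of points and intervals. There is a constant $L$,
depending only on $f$, with the following property. If the interval of a
subtile $\tau$ lies in $P$, then all edges of $\tau_n$ over $H_r$ are
$L$-exposed for large $n$.
\end{lem}

\begin{proof}
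Let $(a,b)$ be a gap. For large $n$, \eqref{shadow} yields an edge of
$\sigma_n$ that separates $\{\omega:t(\omega)\leq a\}$ from
$\{\omega:t(\omega)\geq b\}$. These cuts are distinct, and they separate the
endpoints of the generating segment that contains $\sigma$, so
Lemma~\ref{cuts} applies. If the interval of $\tau$ lies in $P$, then
\eqref{shadow} shows that each subpath of $\tau_n$ of weight greater than
$2D$ has the projection of some $\omega_n$ in its interior. That point maps
to a natural vertex, so any integer $L\geq2D+2$ will do.
\end{proof}

\begin{lem}\label{eg}
The tile $\sigma$ is good.
\end{lem}

\begin{proof}
First, assume that $P$ contains an interval. Then it contains the interval of
a subtile $\tau$. For each $j$, the limit ray of $\tau$ begins with $E'f^j$
for some edge $E'$ of $H_r$. It thus crosses edges over $H_r$ infinitely
often, but by Lemma~\ref{gaps} it meets at most $2LM$ such edges of
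$\Sigma_\infty$. Hence it stays in a finite subgraph $K$.

Among all paths $E'f^j$, with $E'$ in $H_r$ and $j\geq0$, choose a path
$\gamma$ with the fewest lifts to $K$. Since the transition matrix has a
positive power, the limit ray contains $\gamma$ or $\bar\gamma$. So, almost
always, $\sigma_n$ has a subpath with this label that maps into
$K\subseteq\Sigma_n$. The lifts to $K$ of the label $Ef^{n-m}$ of $\sigma_n$
restrict injectively to lifts of this subpath. By the choice of $\gamma$,
they do so bijectively. Uniqueness of lifts in $\Sigma_n$ now implies that
all of $\sigma_n$ maps into $K$, so that $\sigma$ is confined.

Now assume that $P$ is finite. By \eqref{shadow}, there are finitely many
threads $z$ on $\sigma$ such that each branch point lies within weight $2D$
of one of them. It suffices to find, on either side of $z$, a good segment
that starts at $z$ and either has weight greater than $2D$ or reaches the end
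of $\sigma$. The rest of $\sigma$ then consists of clear segments.

Consider the side of $y$. If $[z,y]$ is short, or if its limit ray has
infinite weight, then a short segment will do. Otherwise, we move $z$ along a
short segment so that the limit ray lies in $G_{r-1}$. For a suitable period
$p$, the point $z_n$ then belongs to a maximal subpath $\gamma_n$ of
$\sigma_n$ over $G_{r-1}$, and $|\gamma_n|\to\infty$ along $p\mathbb N$.

Each maximal subpath over $G_{r-1}$ first appears inside the image of a
single edge of $H_r$, and its iterates remain maximal. Call the number of
iterations since its appearance its age. The age of $\gamma_n$ goes to
infinity. Distinct subpaths of age at least $j$ are separated by weight at
least $\lambda^j$. Both $\gamma_nf^p$ and $\gamma_{n+p}$ pass within bounded
distance of $z_{n+p}$, so they coincide for large $n$. Hence the $\gamma_n$
form a concatenation of tiles of smaller height, which is good by induction.
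It is followed by the tile of an edge of $H_r$, whose limit ray has infinite
weight, and we add a short initial segment of that tile.
\end{proof}

\subsection{Nonexponential edges}

Let $\sigma=[x,y]$ be the tile, born at time $m$, of an edge $E$ with
$Ef=E\cdot u$ and $|uf^j|\to\infty$. Its labels are prefixes of its limit ray
\[
\xi=E\cdot u\cdot uf\cdot uf^2\cdots.
\]
If $\xi$ does not escape, then $\sigma$ is confined, so we assume that $\xi$
escapes. For $k>m$, the copy of $u$ that appears at time $k$ defines a
subsegment $\sigma^k$ with labels $uf^{n-k}$, which we call a \emph{block}.
The blocks $\sigma^{m+1},\sigma^{m+2},\ldots$ follow each other from $y$
towards $x$. Each of them is good by induction.

Choose $j_0$ such that $uf^j$ has the same height $s$ for all $j\geq j_0$.
Then $H_s$ is not a zero stratum. Let $j_1=j_0+1$. The images in $uf^{j_1}$
of the endpoints of the terms of $uf^{j_0}$ are called \emph{markers}; they
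lie over fixed vertices. A marker $v$ determines an orbit $v^k$ on each block
$\sigma^k$. We distinguish two cases.
\begin{itemize}
\item[(A)] $H_s$ is exponential, and an edge of $H_s$ is a term of
$uf^{j_0}$.
\item[(B)] All terms of height $s$ in $uf^{j_0}$ are Nielsen paths,
exceptional paths, or nonexponential edges. Then $uf^j$ has the same number
$\mu\geq1$ of edges in $H_s$ for all $j\geq j_0$, and each of these edges
stays at a constant distance from the image of a marker.
\end{itemize}

\begin{lem}\label{markers}
For each marker $v$, an equivalence class contains only finitely many of the
threads $v^k$.
\end{lem}

\begin{proof}
Write $x_n=g_nx_*$, with $x_*f=cx_*$ and $g_{n+1}=(g_n\Phi)c$. The lift
$f'\colon z\mapsto c^{-1}(zf)$ fixes $x_*$ and corresponds to the
automorphism $w\Psi=c^{-1}(w\Phi)c$. The groups $A^{(n)}=g_n^{-1}A_ng_n$
satisfy $A^{(n+1)}=A^{(n)}\Psi$. Let $z$ be the vertex that corresponds to
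$v$ on the lift of $\xi$ at $x_*$, and write $zf'^{\,i}=a_iz$. Then
$a_{i+l}=(a_i\Psi^l)a_l$, and this rule extends $a_i$ to all integers $i$.

Fix $k$ and let $l=n-k-j_1$. For $0\leq i\leq l$, we have
$v_n^{k+i}=g_na_{l-i}z$. Thus $v_n^{k+i}$ and $v_n^k$ have the same image in
$\Sigma_n$ if and only if $a_{-i}\Psi^l\in A^{(n)}$, that is,
\[
a_{-i}\in A^{(k+j_1)}.
\]
This condition does not involve $n$. Suppose that it holds for infinitely
many $i$. Since $(a_{-i})$ is a twisted orbit of $\Psi^{-1}$,
Corollary~\ref{twisted} shows that it holds on a progression
$i_0+d\mathbb N$. Letting $n$ run through the multiples of $d$, we see that
the threads $(g_na_ez)_n$, for $e\geq0$ and $e\equiv-k-j_1-i_0\pmod d$, are
all equivalent. So $\xi$ visits a vertex of $\Sigma_\infty$ infinitely often,
contrary to our assumption.
\end{proof}

\begin{lem}\label{blocks}
Only finitely many blocks contain branch points of $\sigma$.
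\end{lem}

\begin{proof}
Suppose otherwise. We claim that, for infinitely many $k$, some $v^k$ is
almost always within a distance independent of $k$ of an $L$-exposed edge
over $H_s$. Such threads fall into finitely many equivalence classes, which
contradicts Lemma~\ref{markers}.

In case (B), take a branch point in $\sigma^k$ with $k>m+1$. The first edge
over $H_s$ that follows it lies in $\sigma^k$ or $\sigma^{k-1}$ and is
$1$-exposed. This proves the claim.

In case (A), there is a marker $v$ such that $v^k$ is the initial point of
the tile $\tau^k\subseteq\sigma^k$ of an edge of $H_s$. If infinitely many
$\tau^k$ had gaps, then infinitely many would induce the same cut, by
Lemma~\ref{cuts}. No branch point lies between two edges that induce the same
cut, so only finitely many blocks would contain branch points. Hence all but
finitely many $\tau^k$ have no gaps, and their first edges are $L$-exposed by
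Lemma~\ref{gaps}.
\end{proof}

\begin{lem}\label{middle}
If $z$ is a thread on $\sigma$ and $[x,z]$ is long, then $z$ lies in a block.
\end{lem}

\begin{proof}
Let $z_n$ lie in the copy of $uf^{j(n)}$ in $\sigma_n$. For a suitable period
$p$, we have $j(n)\to\infty$ along $p\mathbb N$. We need to show that
$n-j(n)$ is bounded.

In case (A), let $\lambda$ be the growth rate of $H_s$, and let $\kappa(n)$
be the total weight of those terms of $\sigma_n$ that precede $z_n$ and are
edges of $H_s$. By Lemma~\ref{bcc}, $\kappa(n+p)\geq\lambda^p\kappa(n)-C'$
for a constant $C'$. Since $\kappa(n)\to\infty$, we obtain
$\kappa(n)\geq\epsilon\lambda^n$ for some $\epsilon>0$ and all large $n$. On
the other hand, $\kappa(n)=O(\lambda^{j(n)})$.

In case (B), let $\kappa(n)$ be the number of edges over $H_s$ in
$[x_n,z_n]$. For large $n$, the difference $\kappa(n)-\mu j(n)$ lies in a
fixed interval of length $\mu$. By Lemma~\ref{basic}, we may assume that $3$
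divides $p$ and that $\kappa(n)$ is eventually constant modulo $3\mu$. The
point $z_{n+p}$ lies within bounded distance of the copy of $uf^{j(n)+p}$.
As $|uf^j|\to\infty$, we have $|j(n+p)-j(n)-p|\leq1$ for large $n$. Therefore
$\kappa(n+p)-\kappa(n)-\mu p$ is a multiple of $3\mu$ of absolute value at
most $2\mu$, and so it vanishes. Hence $\kappa(n)-\mu n$ is eventually
constant, and $n-j(n)$ is bounded.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{good}]
Only the tile $\sigma$ of this subsection remains to be considered. By
Lemma~\ref{middle}, a branch point outside all blocks is a vertex of $\xi$.
There are finitely many of these, because $\xi$ escapes and branch points lie
in at most $M$ classes. By Lemma~\ref{blocks}, $\sigma$ consists of finitely
many blocks and an initial segment with finitely many branch points. Hence it
is good, and the induction is complete.
\end{proof}

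\section{Detecting orbits of subgroups}\label{subsec}

\begin{lem}\label{arcs}
There is a finite set $\mathcal E$ of long segments, all of whose limit rays
escape, with the following properties. The translates $h\sigma$, for distinct
pairs $(h,\sigma)\in A\times\mathcal E$, do not overlap. Each generating
segment is a concatenation of confined segments and such translates, taken
with either orientation.
\end{lem}

\begin{proof}
Divide the generating segments into clear and confined pieces, using
Proposition~\ref{good}. A nontrivial clear segment $\sigma$ partitions
$\Omega$ according to the endpoint to which an element projects. Overlapping
clear segments induce the same partition. If a segment between elements of
$\Omega$ contains an edge or an interior vertex of $\sigma$, then it contains
$\sigma$.

Let $\sigma$ be clear and not confined. We claim that a generating segment
$[\omega,\omega']$ contains $h\sigma$ for only finitely many $h\in A$. Each
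such translate overlaps a clear piece. If there are infinitely many, then two
of them overlap the same piece with the same orientation. We may call them
$\sigma$ and $h\sigma$, where $h\neq1$, and then $h$ preserves both sides of
the partition of $\sigma$. Since $\sigma$ and $h\sigma$ lie on a geodesic with
the same orientation, $\sigma_n$ almost always lies on the axis of $h\Phi^n$.
Replacing $h$ by its inverse if necessary, we assume that it translates from
$\omega$ towards $\omega'$.

All $h^i\omega$ lie on the same side of $\sigma$ as $\omega$, so their
projections to the axis precede $\sigma$. For $i\geq1$, these projections are
therefore the branch points $m_i=\med(\omega,\omega',h^i\omega)$. They form a
strictly increasing sequence with $m_{i+1}=hm_i$. All but finitely many of
them lie in one piece, which must be confined. Thus a fundamental domain of
the axis is confined, and hence so is $\sigma$. This contradiction proves the
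claim.

Consider the pieces that are not confined, and let $\mathcal V$ be the set of
$A$-translates of their endpoints. By the claim, each of these pieces has
only finitely many points of $\mathcal V$ in its interior. We subdivide at
these points. If translates of two of the resulting segments overlap, then
they lie on a common geodesic, and neither has an endpoint of the other in
its interior. Hence they coincide. Since $A_n$ acts freely and is torsion
free, no nontrivial element preserves a segment. We discard the confined
segments, choose one representative of each remaining orbit, and trim it by
Lemma~\ref{trim}.
\end{proof}

Suppose that $K$ is a finite subgraph of $\Sigma_\infty$ containing the class
of $o$, and that $\mathcal E$ is a finite set of nontrivial segments whose
endpoints have classes in $K$. We form a graph $Y_n$ by attaching to $K$ an
arc with the label of $\sigma_n$ for each $\sigma\in\mathcal E$.

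\begin{defn}
The pair $(K,\mathcal E)$ is a \emph{model} if
\begin{enumerate}
\item the map $Y_n\to G$ is almost always an immersion, and
\item each generating segment is a concatenation of segments $[z,z']$, each
of which is either an $A$-translate of a member of $\mathcal E$ or its
reverse, or has a label that can almost always be read in $K$ from the class
of $z$ to that of $z'$.
\end{enumerate}
\end{defn}

\begin{prop}\label{model}
A model exists. We can compute one, together with $p$ and $n_0$, such that
$Y_n\to G$ is an immersion and $\pi_1(Y_n,o)=A_n$ for all multiples
$n\geq n_0$ of $p$.
\end{prop}

\begin{proof}
Take $\mathcal E$ from Lemma~\ref{arcs}, and let $K_0$ be a finite subgraph
of $\Sigma_\infty$ that contains the endpoints and the confined segments of
the decompositions in that lemma. Suppose that two of the $2|\mathcal E|$
limit rays share a terminal subray. We move their initial points along short
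segments to the start of this subray and apply Lemma~\ref{ends}. It yields
translates of the two oriented segments that overlap with the same
orientation, which contradicts Lemma~\ref{arcs}.

Since the rays escape, each of them eventually avoids $K_0$ and all the other
rays. Choose $\ell$ so large that the $\ell$-th vertex of each ray is visited
only once by that ray and lies neither in $K_0$ nor on another ray. Remove
$\ell$ edges from both ends of every member of $\mathcal E$, and add them to
$K_0$ to obtain $K$. The arcs of $Y_n$ are now attached at distinct vertices
of valence one in $K$, where they continue a reduced path. Hence we have a
model.

To find a model, we enumerate all finite collections of threads that might
describe $K$, $\mathcal E$, and the decompositions of the generating
segments. By Lemma~\ref{basic}, each requirement defines a tame set of times.
So we can recognize a model, and we can find $p$ and $n_0$ such that all
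requirements hold for the multiples $n\geq n_0$ of $p$. For these $n$, the
map $Y_n\to G$ factors through $\Sigma_n$, so that $\pi_1(Y_n,o)\leq A_n$.
The generators of $A_n$ lift to loops at $o$, which gives equality.
\end{proof}

\begin{thm}\label{subgroup}
Let $\phi$ be an automorphism, $A$ a finitely generated subgroup, and $S$
rational. The set of $N$ such that some element of $A\phi^N$ is conjugate to
an element of $S$ is tame.
\end{thm}

\begin{proof}
We may assume that $A\neq1$ and $1\notin S$. Compute $k$ and $f$ as in
Theorem~\ref{ct} and a model as in Proposition~\ref{model}. The group
$A\phi^{kn}$ is conjugate to $A_n$. For multiples $n\geq n_0$ of $p$, it
meets a conjugate of $S$ if and only if the component of $o$ in $Y_n$ has a
closed path with label in $S^\circ$. After a rotation, such a path is a
concatenation of edges of $K$ and entire arcs. Its existence therefore
depends only on the types of the labels of the arcs and their reverses in an
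automaton for $S^\circ$. These types are tame by Lemma~\ref{basic}. For the
exponents $kn+j$ with $0\leq j<kp$, we replace $S$ by $S\phi^{-j}$.
\end{proof}

\begin{cor}\label{coset}
Let $\phi$ be an automorphism, let $a,b\in F$, and let $R_0,S$ be rational
sets, one of which is a coset of a finitely generated subgroup. If
$R_{n+1}=a(R_n\phi)b$, then $\{n:R_n\cap S\neq\emptyset\}$ is tame.
\end{cor}

\begin{proof}
The inverse of $w\mapsto a(w\phi)b$ has the same form, so we may assume that
$R_0$ is a coset. With $\psi$ as in the proof of Corollary~\ref{twisted}, the
condition says that $(sR_0t)\psi^n$ meets $sSt$. Since $sR_0t$ is a coset,
Lemma~\ref{trick}, with one more free generator, reduces the claim to
Theorem~\ref{subgroup}.
\end{proof}

\section{Proof of the main result}\label{mainsec}

We need the structure theorem summarized in the overview of \cite{Mut}.

\begin{thm}[Mutanguha]\label{immersion}
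An injective, nonsurjective endomorphism of $F$ is induced by a map
$f\colon G\to G$ of a finite graph with an invariant subgraph $Z$, containing
all vertices, that has the following properties. We call the edges not in $Z$
\emph{outer}.
\begin{enumerate}
\item If $f^q$ maps a component of $Z$ to itself, then it restricts to a
homotopy equivalence of that component.
\item The image of an outer edge contains an outer edge, and no outer edge is
canceled when the image of a reduced path is tightened.
\end{enumerate}
\end{thm}

In \cite{Mut}, the second property says that $f$ induces an immersion of the
tree obtained by collapsing the lifts of $Z$. It is also shown there that,
isolated vertices aside, an iterate maps $Z$ into a subgraph of $Z$ on which
$f$ is a homotopy equivalence. Since $f$ is $\pi_1$-injective, this gives the
first property.

We can find $f$ and $Z$ by exhaustive search, because both properties can be
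checked by folding. For the second one, let $e,e'$ be outer edges and $g$ a
path in $Z$ between them. Outer edges cancel in the image of $ege'$ only if
$gf$ is one specific path, and there is at most one such $g$, which we can
compute.

Call a subset of $F$ \emph{elementary} if it is a finite union of single
elements and finitely generated subgroups.

\begin{thm}\label{conj}
Let $\phi$ be an endomorphism, and let $R,S$ be rational sets, one of which
is elementary. The set of $N$ such that some element of $R\phi^N$ is
conjugate to an element of $S$ is tame.
\end{thm}

\begin{proof}
If $\phi$ is an automorphism, we apply Proposition~\ref{element} and
Theorem~\ref{subgroup} to $\phi$ or to $\phi^{-1}$.

In general, we represent $R$ over a marked graph by an automaton that accepts
all of $R^\circ$, and that accepts only closed paths whose conjugacy class
meets $R$. We do the same for $S$. For an elementary set, we use a disjoint
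union of directed arcs, one for each rotation of each element, and of
Stallings graphs, one for each choice of a vertex as initial and final state.
In such an automaton, the paths in a given subgraph that lead from one state
to another form, up to homotopy, a coset or the empty set.

The ranks of the groups $F\phi^k$ stabilize, and free groups are Hopfian, so
we can compute $k$ such that $\phi$ is injective on $F_1=F\phi^k$. Consider
the closed paths in the Stallings graph of $F_1$ whose labels are accepted by
the automaton of $S$. Joining them to the base point along a maximal tree,
and including $1$ if $1\in S$, we obtain a rational set $S_1\subseteq F_1$.
An element of $F_1$ is conjugate in $F$ into $S$ if and only if it is
conjugate in $F_1$ into $S_1$, and $S_1$ is elementary if $S$ is. We replace
$(F,R,S)$ by $(F_1,R\phi^k,S_1)$. Hence we may assume that $\phi$ is
injective and not surjective, and also that $1\notin R\cap S$. Choose $f$ and
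$Z$ as in Theorem~\ref{immersion}.

We first consider the circuits of $R$ that lie in $Z$. After finitely many
iterations, they lie in periodic components of $Z$. A power of $f$ restricts
to a homotopy equivalence of each such component, and circuits in a component
are freely homotopic in $G$ only if they are so in that component. Thus these
circuits contribute a tame set of exponents, by the case of automorphisms.

It remains to consider circuits with outer edges. For an outer edge $e$, write
$ef^n=\alpha_n(e)c_n(e)\beta_n(e)$, where $\alpha_n(e),\beta_n(e)$ lie in $Z$
and $c_n(e)$ begins and ends with outer edges. For a path $g$ in $Z$ from the
end of $e$ to the start of an outer edge $e'$, let $g^{(n)}$ be obtained by
tightening $\beta_n(e)(gf^n)\alpha_n(e')$. The image of a closed path
$e_1g_1\cdots e_lg_l$ under $f^n$ is freely homotopic to
\begin{equation}\label{image}
c_n(e_1)\,g_1^{(n)}\cdots c_n(e_l)\,g_l^{(n)},
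\end{equation}
and this path is cyclically reduced if the original one is.

Let $d_n$ be the last edge of $c_n(e)$ and $d_n'$ the first edge of
$c_n(e')$. Both arise by iterating a map of the finite set of oriented outer
edges, so they are eventually periodic, with a computable period $q$. Up to
tightening, we have
\[
g^{(n+q)}=\beta_q(d_n)\,(g^{(n)}f^q)\,\alpha_q(d_n').
\]
For large $n$ in a residue class modulo $q$, the paths $g^{(n)}$ have
constant endpoints in a component of $Z$ that $f^q$ maps to itself. They thus
form a twisted orbit of an automorphism of its fundamental group, with
constants that do not depend on $g$. In particular, their types are tame, by
Corollary~\ref{twisted}. If $c_1(e)=e_1g_1\cdots g_{l-1}e_l$, then
\[
c_{n+1}(e)=c_n(e_1)\,g_1^{(n)}\cdots g_{l-1}^{(n)}\,c_n(e_l),
\]
so the types of the paths $c_n(e)$ are tame as well.

We define a directed graph $\Delta_n$ whose vertices are the triples
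$(P,P',e)$, where $P$ and $P'$ are states of the automata of $R$ and $S$,
respectively, and $e$ is an outer edge. There is an edge from $(P,P',e)$ to
$(Q,Q',e')$ if there are paths $g,g'$ in $Z$, with $g$ running from $e$ to
$e'$, such that
\begin{itemize}
\item $eg$ leads from $P$ to $Q$,
\item $c_n(e)g'$ leads from $P'$ to $Q'$, and
\item $g'$ is homotopic to $g^{(n)}$ relative endpoints.
\end{itemize}
Once we fix the states reached after $e$ and after $c_n(e)$, the possible
paths $g$ and $g'$ form two rational sets, one of which is a coset or empty.
Corollary~\ref{coset} and the previous paragraph show that the sequence
$\Delta_n$ is tame.

Consider nontrivial paths in $\Delta_n$ from $(P,P',e)$ to $(Q,Q',e)$, where
$P,P'$ are initial and $Q,Q'$ are final. By \eqref{image}, such a path yields
an element of $R\phi^n$ that is conjugate into $S$. Conversely, if a circuit
of $R$ has an outer edge and its image under $f^n$ is a circuit of $S$, then
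we rotate it so that it starts with an outer edge, and we obtain such a path.
So these circuits also contribute a tame set of exponents.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The second part is contained in Theorem~\ref{conj}. For the first, extend
$\phi$ to $F*\langle s\rangle$ by fixing $s$. If $R=Au$, apply
Theorem~\ref{conj} to the pair $\langle A,us\rangle$, $Ss$. If $S=Au$, apply
it to the pair $Rs$, $\langle A,us\rangle$. By Lemma~\ref{trick}, the
resulting set of exponents is the one we want.
\end{proof}

\begin{cor}
Let $\phi$ be an endomorphism of $F$, and let $A,B$ be finitely generated
subgroups. Each of the conditions
\[
A\phi^N\leq B,\qquad A\phi^N=B,\qquad A\phi^N\cap B\neq1
\]
defines a computable, eventually periodic set of exponents. So does the
condition that $A\phi^N$ intersect some conjugate of $B$ nontrivially.
\end{cor}

\begin{proof}
Containment in either direction can be tested on generators, by the first
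part of Theorem~\ref{main}. For the two intersection conditions, take $R=A$
and $S=B\setminus\{1\}$.
\end{proof}

\end{document}
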